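\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}

\title{Persistent occupation on branching random walks\\ by excursions above a rising barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skiredj and Berrada proved that a branching random walk in the boundary case, with integer displacements at most one and a finite sibling moment, has on survival a ray visiting every large level $k$ at least a constant times $k^2$ times. We give a short elementary proof. For each $a\ge1$, the ray makes a number of excursions from level $2a$ proportional to $a$, while staying above level $a$. One Green function controls its local times, and one second-moment estimate finds it in the tree. No invariance principle, spectral estimate or joining of separate scales is needed. The proof gives every coefficient below $(2\log2-1)t/\sigma^2\simeq0.386\,t/\sigma^2$, where $t$ is the normalization exponent and $\sigma^2$ the tilted variance. It therefore also improves their coefficient $0.272\,t/\sigma^2$, obtained by a separate construction for displacements in $\{-1,0,1\}$.
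\end{abstract}

\noindent\textbf{Keywords:} branching random walk; persistent local time; excursion; Green function.\\
\textbf{MSC:} 60J80; 60G50.

\section{Introduction}

In a branching random walk, each individual places its children at random displacements from its own position. An infinite line of descent is called a \emph{ray}, and its local time at a level counts its members located there. In the boundary case all rays move off to infinity, but some do so slowly. The question considered here is whether a single ray can have local time of order $k^2$ at all large levels $k$ at once.

Expected counts of ancestral paths are described by a centered random walk, the \emph{tilted walk}. If this walk follows a prescription with probability $p$, and rises by $h$ in doing so, then on average $e^{th}p$ paths of the tree follow it. We look for a prescription that produces large local times and whose cost is paid by its rise.

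\subsection{Two calculations behind the proof}

For $a=1,2,\ldots$, ask the walk to make about $ca$ excursions from $2a$, all above $a$, before it moves on to $2a+2$.

The first calculation gives the gain. An unrestricted excursion visits each level once on average, and a distant barrier changes this mean by a bounded factor. Level $k$ should thus collect about $\sum_{a\le k/2}ca\simeq ck^2/8$ visits from the excursions based below it, and some more from those based above it.

The second gives the cost. An excursion from $2a$ reaches the barrier with probability about $\theta/a$, for a constant $\theta$. All $ca$ excursions avoid it with probability about
\[
 (1-\theta/a)^{ca}\longrightarrow e^{-c\theta}.
\]
The cost of a stage therefore stays bounded as $a$ grows. Raising the barrier by one unit earns a factor $e^t$, so we can expect to afford any $c<t/\theta$.

\subsection{Relation to earlier results and contributions}

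A\"id\'ekon, Hu and Shi \cite[Theorem 1.6(ii)]{AHS} showed that the largest local time at level $k$, over all rays, is asymptotic to $tk^2/(2\theta)$. Their Open Question~1(ii) asks what a single ray can sustain. Skiredj and Berrada \cite[Theorem 2.1]{SB} proved that one ray sustains $\kappa tk^2/\theta$ for a universal $\kappa>0$. This is the theorem reproved here.

Their proof, the only earlier one we know, first builds an occupation trial of fixed duration in a two-sided corridor. This uses Donsker's theorem, uniform Brownian tube estimates and reversal of excursions. Trials are combined into blocks, a second moment is taken at each dyadic scale, and a survival lemma joins the scales. The resulting $\kappa$ is below $10^{-6}$. For displacements in $\{-1,0,1\}$, a longer argument gives the coefficient $4t/(\sigma^2j_{1,1}^2)$, where $j_{1,1}$ is a Bessel zero \cite[Theorem 2.5]{SB}. It uses transformed chains, spectral and resolvent comparisons, likelihood bounds on all prefixes, and a slowly changing schedule of blocks.

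Our contribution is to replace both constructions by the prescription above. We count excursions instead of time steps, so conditioning on the barrier preserves independence and no duration has to be estimated. Since the barrier rises, the normalized second moment is bounded over all stages together, and there are no scales to join. The coefficient obtained is larger than both earlier ones and holds under the general hypotheses.

Several ingredients come from earlier work. Stopping lines that count excursions from one level above a barrier, and their second moments, are used in \cite[Sections 2 and 5]{AHS}. From \cite{SB} we retain the exponential concentration followed by a union bound over levels, and the idea of adding the contributions of overlapping stages to a level. Finding a ray by a second moment and compactness is the method of Lyons \cite{Lyons}; see also Pemantle and Peres \cite{PP}. The Green function formula below belongs to the classical theory of skip-free walks \cite{Marchal,AV}, and the lower-tail estimate is the standard one for nonnegative summands \cite{Maurer}. The upper bound in our theorem is due to \cite{AHS}, and the identity $\theta=\sigma^2/2$ appears as \cite[Theorem 2.3]{SB}. We claim neither as new, but include short proofs, so that no result of those two papers is assumed.

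The statements are in Section~\ref{model}. Sections~\ref{green} and~\ref{ray} construct the ray, and Section~\ref{upper} proves the upper bound.

\section{Model and main results}\label{model}

Every vertex reproduces independently, using a copy of a finite random list $(Y_1,\ldots,Y_N)$ of integer displacements $Y_i\le1$. The entries of one list may be dependent. Write $V(u)$ for the position of a vertex $u$, and $\mathcal S$ for the event that the tree is infinite. For some $t>0$ we assume
\begin{equation}\label{H}
 \E\sum_ie^{-tY_i}=1,\qquad \E\sum_iY_ie^{-tY_i}=0,\qquad
 \sigma^2:=\E\sum_iY_i^2e^{-tY_i}\in(0,\infty),
\end{equation}
\begin{equation}\label{Psi}
 \Psi:=\E\sum_{i\ne j}e^{-tY_i-tY_j}<\infty.
\end{equation}
These are exactly the hypotheses of \cite[Theorem 2.1]{SB}.

The tilted walk $S$ has step law $Q(y)=\E\sum_ie^{-tY_i}\mathbf 1_{\{Y_i=y\}}$ and starts at $x$ under $\PP_x$. Let $u_0,\ldots,u_j=u$ be the ancestral line of a vertex in generation $|u|=j$. If the root is at $x$, induction on $j$ gives the many-to-one formula \cite[Theorem 1.1]{Shi}
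\begin{equation}\label{m21}
 \E\sum_{|u|=j}F(V(u_0),\ldots,V(u_j))
 =\E_x\bigl[e^{t(S_j-x)}F(S_0,\ldots,S_j)\bigr],\qquad F\ge0.
\end{equation}
Summing over $j$ extends it to the vertices selected by a stopping rule. By Jensen's inequality, $\E N=\E_0e^{tS_1}>1$.

The law $Q$ is centered, and charges $1$ and some negative integer. Hence $S$ is irreducible on $\Z$ and recurrent \cite[Sections 2--3]{Spitzer}. An \emph{excursion from $x$} is the path from $x$ up to its first return time $\tau\ge1$; its visits are counted at times $1,\ldots,\tau$. Put
\[
 q(h)=\PP_0\Bigl(\min_{j\le\tau}S_j\le-h\Bigr)\quad(h\ge1),
 \qquad \theta=\lim_{h\to\infty}hq(h).
\]
Lemma~\ref{lem:green} shows that this limit exists and equals $\sigma^2/2$.

\subsection{Persistent occupation}

For an infinite ray $\xi=(\xi_j)_{j\ge0}$, let
\[
 N_\xi^k=\#\{j:V(\xi_j)=k\},\qquad
 L=\sup_\xi\,\liminf_{k\to\infty}\frac{N_\xi^k}{k^2}.
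\]
The liminf does not depend on the integer at which the root is placed. Set
\[
 \kappa_*=\log2-\tfrac12=0.1931\ldots
\]

\begin{theorem}[A persistent ray]\label{main}
Assume \eqref{H}--\eqref{Psi} and let $0<\kappa<\kappa_*$. Almost surely on $\mathcal S$, there is an infinite ray $\xi$ with
\[
 \liminf_{k\to\infty}\frac{N_\xi^k}{k^2}\ge\kappa\,\frac t\theta .
\]
Moreover, $\kappa_*t/\theta\le L\le t/(2\theta)$ almost surely on $\mathcal S$.
\end{theorem}

Let $j_{1,1}=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$ \cite[Table 9.5]{AS}.

\begin{corollary}[Beyond the Bessel coefficient]\label{cor}
Under \eqref{H}--\eqref{Psi}, almost surely on $\mathcal S$, there is an infinite ray with
\[
 \liminf_{k\to\infty}\frac{N_\xi^k}{k^2}\ge\frac{t}{3\sigma^2}
 >\frac{4t}{\sigma^2j_{1,1}^2}>\frac t{4\sigma^2}.
\]
\end{corollary}
\begin{proof}
Take $\kappa=1/6$, and use $\theta=\sigma^2/2$ and $12<j_{1,1}^2<16$.
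\end{proof}

Theorem~\ref{main} contains \cite[Theorem 2.1]{SB}. The corollary supplies the rays of \cite[Theorems 2.4 and 2.5]{SB}, without their restrictions on negative displacements; see Appendix~\ref{app}.

\subsection{Guide to the proof}

\paragraph{Why every level is filled.}
Given that the barriers are respected, the local time at $k$ is at least a sum of independent nonnegative terms, one per excursion. Their means add up to order $k^2$, and their second moments to order $k^3$. A deficit of order $k^2$ is then exponentially unlikely in $k$.

\paragraph{Why one second moment suffices.}
Two lineages that separate during stage $a$ share the cost of the earlier stages. This increases their correlation by roughly $e^{c\theta a}$. Their last common ancestor lies above $a$, which reduces it by a factor $e^{-ta}$. The sum over $a$ converges when $c\theta<t$.

\section{The Green function and one excursion}\label{green}

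For an irreducible recurrent chain with invariant measure $\pi$, an excursion from $x$ visits $y$ on average $\pi(y)/\pi(x)$ times \cite[Theorem 1.7.6]{Norris}. Counting measure is invariant for $S$, so here this mean is one.

The function $q$ is positive and nonincreasing, and it tends to zero by recurrence. Also $q(1)<1$: if $Q(-j)>0$ with $j\ge1$, an excursion can consist of $j$ upward steps and one step $-j$. Define
\[
 W(h)=1/q(h)\quad(h\ge1),\qquad W(h)=0\quad(h\le0).
\]
Let $\zeta$ be the first time $S$ is nonpositive, and for $x,y\ge1$ let
\[
 G(x,y)=\E_x\#\{0\le j<\zeta:S_j=y\}.
\]

\begin{lemma}[Green function]\label{lem:green}
For $x,y\ge1$ we have $G(x,y)=W(x)-W(x-y)$. Moreover $n/W(n)\to\sigma^2/2$, that is, $\theta=\sigma^2/2$.
\end{lemma}
\begin{proof}
From $x$, the number of visits to $x$ before $\zeta$ is geometric, with mean $G(x,x)=W(x)$.

Let $y>x$. Each of these visits starts an excursion, which visits $y$ once on average. The walk skips no level upward, so the excursion makes all its visits to $y$ before it goes below $x$, and hence before $\zeta$. Thus $G(x,y)=W(x)$.

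Let $y<x$. The mean number of visits to $x$ before entering $(-\infty,y]$ is $W(x-y)$. Any later visit to $x$ requires a visit to $y$ first. By the previous cases $G(y,x)=G(y,y)$, so
\[
 W(x)-W(x-y)=\PP_x(S\text{ hits }y\text{ before }\zeta)\,G(y,x)=G(x,y).
\]

For the limit, put $\bar Q(y)=Q((-\infty,-y])$. Decomposing according to $S_{\zeta-1}$ gives $1=\sum_{y\ge1}G(x,y)\bar Q(y)$. Sum over $x=1,\ldots,n$ and divide by $W(n)$:
\[
 \frac n{W(n)}=\sum_{y\ge1}\bar Q(y)\sum_{i=0}^{y-1}\frac{W(n-i)}{W(n)}.
\]
Each ratio on the right lies in $[0,1]$. It tends to one, because $W(n)\to\infty$ and $W(n)-W(n-i)=G(n,i)\le G(i,i)$ for $i\ge1$. Since the steps are integers at most one,
\[
 \sum_{y\ge1}y\bar Q(y)=\tfrac12\E_0[S_1(S_1-1)]=\tfrac12\sigma^2 .
\]
Dominated convergence finishes the proof.
\end{proof}

\begin{lemma}[Visits during one excursion]\label{lem:exc}
Let $x,y\ge1$, and let $\ell$ count the visits to $y$ of an excursion from $x$ conditioned to stay positive. Then
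\[
 \E\ell\ge\frac{G(x,y)G(y,x)}{W(x)^2},\qquad \E\ell^2\le2W(y)\,\E\ell<\infty .
\]
\end{lemma}
\begin{proof}
If $y=x$, then $\ell=1$ and both claims hold. Otherwise, let $g$ be the mean number of visits to $y$ before $\min(\tau,\zeta)$ under $\PP_x$. Let $r$ be the probability, from $y$, of hitting $x$ before $\zeta$. Then $G(x,y)=W(x)g$ and $G(y,x)=rW(x)$. For the unconditioned excursion, the Markov property at one visit to $y$, or at two visits with times $i\le j$, gives
\[
 \E_x[\ell;\tau<\zeta]=gr,\qquad
 \E_x[\ell^2;\tau<\zeta]\le2g\,G(y,y)\,r .
\]
Divide by $\PP_x(\tau<\zeta)\in(0,1]$.
\end{proof}

\section{A rising barrier and a persistent ray}\label{ray}

Put $\gamma=\kappa t/\theta$, and choose $c$ with
\begin{equation}\label{c}
 c\theta<t,\qquad c\kappa_*>\gamma .
\end{equation}
In this section the walk and the tree start at $2$.

Cut the walk into stages $a=1,2,\ldots$. Stage $a$ starts at $2a$. It consists of $m_a=\lfloor ca\rfloor$ excursions from $2a$, followed by a climb, namely the path up to the next visit to $2a+2$. Let $T_a$ be the stopping time at which it ends, and $T_0=0$. The stage is \emph{passed} if the walk stays strictly above $a$ throughout it. Shifting down by $a$, the climb succeeds with probability $G(a,a+2)/G(a+2,a+2)$. By Lemma~\ref{lem:green}, stage $a$ is therefore passed with probability
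\begin{equation}\label{pa}
 p_a=(1-q(a))^{m_a}\frac{W(a)}{W(a+2)}>0,
 \qquad p_a\longrightarrow e^{-c\theta}.
\end{equation}
Let $E_n$ be the event that stages $1,\ldots,n$ are passed. Its probability is $P_n=p_1\cdots p_n$, with $P_0=1$.

\begin{lemma}[All large levels are filled]\label{lem:fill}
There is an integer $k_0$ with the following property. Let $F_n$ be the event that $E_n$ holds and that each level $k$ with $k_0\le k\le n$ is visited at least $\gamma k^2$ times by time $T_n$. Then $\PP(F_n)\ge P_n/2$ for every $n$.
\end{lemma}
\begin{proof}
The excursions and climbs are independent, and $E_n$ imposes a separate condition on each. Given $E_n$, they are therefore still independent. An excursion of stage $a\le n$, shifted down by $a$, has the law in Lemma~\ref{lem:exc} with $x=a$.

Work given $E_n$. For $k\le n$, let $R_k$ count the visits to $k$ made by the excursions of stages $a<k$. Its law does not depend on $n$, and its mean satisfies
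\[
 \mu_k\ge\sum_{a=1}^{k-1}m_a\frac{G(a,k-a)\,G(k-a,a)}{W(a)^2}.
\]
Take $a=\lfloor zk\rfloor$ with $z\in(0,1)$ fixed. By Lemma~\ref{lem:green}, both Green functions are asymptotic to $k\min(z,1-z)/\theta$, while $W(a)\sim kz/\theta$ and $m_a\sim ckz$. Writing the sum as an integral in $z$, Fatou's lemma gives
\[
 \liminf_{k\to\infty}\frac{\mu_k}{k^2}
 \ge c\int_0^1\frac{\min(z,1-z)^2}{z}\,dz
 =c\Bigl(\frac18+\log2-\frac58\Bigr)=c\kappa_* .
\]
By \eqref{c}, there is $\varepsilon\in(0,1/2)$ with $(1-2\varepsilon)\mu_k\ge\gamma k^2$ for all large $k$.

Put $s=\varepsilon/W(k)$. Each summand $\ell$ of $R_k$ has $\E\ell^2\le2W(k)\E\ell$, since $W$ is nondecreasing. Hence
\[
 \E e^{-s\ell}\le1-s\E\ell+\tfrac12s^2\E\ell^2\le e^{-s(1-\varepsilon)\E\ell}.
\]
By independence and Markov's inequality, for all large $k$ and all $n\ge k$,
\[
 \PP(R_k<\gamma k^2\mid E_n)
 \le e^{s(1-2\varepsilon)\mu_k-s(1-\varepsilon)\mu_k}
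 \le e^{-\varepsilon^2\gamma k^2/W(k)}.
\]
As $W(k)\sim k/\theta$, these bounds are summable. Choose $k_0$ so that they hold for $k\ge k_0$ and their sum over that range is at most $1/2$.
\end{proof}

Now apply the same stages to ancestral paths. Let $\mathcal L_n$ be the set of vertices whose path passes stages $1,\ldots,n$ and ends exactly at time $T_n$. These vertices lie at $2n+2$, and none is an ancestor of another. By \eqref{m21}, their number $Z_n$ has mean $e^{2tn}P_n$.

\begin{lemma}[One second moment for all stages]\label{lem:second}
There is $C<\infty$ such that $\E Z_n^2\le C(\E Z_n)^2$ for every $n$.
\end{lemma}
\begin{proof}
Say that a vertex $w$ is \emph{in stage $a$} if its path has completed stage $a-1$, has not completed stage $a$, and has respected all barriers so far. Its position $x$ then exceeds $a$. By \eqref{m21} and the strong Markov property at $T_{a-1}$, the mean number of such vertices at $x$ is at most
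\begin{equation}\label{prefix}
 e^{t(x-2)}P_{a-1}G(a,x-a)\le e^{t(x-2)}P_{a-1}W(a).
\end{equation}

The last common ancestor $w$ of two distinct vertices of $\mathcal L_n$ is in some stage $a\le n$. Condition on the path to a vertex $w$ in stage $a$, with $V(w)=x$, and on its offspring list $(Y_i)$. The subtrees of its children are independent. A path through any child has yet to pass all of stages $a+1,\ldots,n$. By \eqref{m21}, the subtree of child $i$, including that child, contains on average at most
\[
 e^{t(2n+2-x-Y_i)}\frac{P_n}{P_a}
 =\frac{e^{-t(x-2)}e^{-tY_i}}{P_a}\,\E Z_n
\]
vertices of $\mathcal L_n$. Multiply these bounds for two distinct children, average the list using \eqref{Psi}, and sum over $w$ using \eqref{prefix}. Adding the diagonal, we get
\[
 \frac{\E Z_n^2}{(\E Z_n)^2}
 \le\frac{e^{-2tn}}{P_n}
 +\Psi\sum_{a\ge1}\frac{P_{a-1}W(a)}{P_a^2}\sum_{x>a}e^{-t(x-2)}.
\]
By \eqref{pa} and \eqref{c}, the first term tends to zero. In the series over $a$, the ratio of consecutive terms is
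\[
 e^{-t}\,\frac{p_a}{p_{a+1}^2}\,\frac{W(a+1)}{W(a)}\longrightarrow e^{c\theta-t}<1,
\]
so the series converges.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Let $\mathcal A_n$ consist of the vertices of $\mathcal L_n$ whose paths satisfy $F_n$. Lemma~\ref{lem:fill} and \eqref{m21} give $\E\#\mathcal A_n\ge\E Z_n/2$. By Cauchy--Schwarz and Lemma~\ref{lem:second},
\[
 \PP(\mathcal A_n\ne\emptyset)\ge\frac{(\E\#\mathcal A_n)^2}{\E Z_n^2}\ge\frac1{4C}.
\]
A passed stage $n+1$ visits no level $k\le n$. Hence every vertex of $\mathcal A_{n+1}$ has an ancestor in $\mathcal A_n$. With probability at least $1/(4C)$, all the finite sets $\mathcal A_n$ are thus nonempty. K\"onig's lemma then gives a ray through all of them, and this ray has $N_\xi^k\ge\gamma k^2$ for every $k\ge k_0$.

We finish with the usual zero--one argument for inherited properties \cite[Section 5.1]{LP}. Call a vertex \emph{good} if all the sets $\mathcal A_n$ are nonempty in its subtree, translated to start at $2$. The probability $\rho$ that no vertex is good satisfies $\rho<1$. Looking at the subtrees of the children of the root gives $\rho\le\E\rho^N$. Since $\E N>1$, strict convexity gives $\E s^N<s$ for $\PP(\mathcal S^c)<s<1$. Therefore $\rho\le\PP(\mathcal S^c)$. A finite tree has no good vertex, so a good vertex exists almost surely on $\mathcal S$. Adding its ancestral path and undoing the translation do not affect the liminf, and we obtain the required ray. Letting $\kappa\uparrow\kappa_*$ along a sequence gives $L\ge\kappa_*t/\theta$.
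\end{proof}

\section{The upper bound}\label{upper}

This bound is that of \cite{AHS}. It needs only a first moment.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Start at $0$, fix $k\ge1$, and put $r=\lceil\sqrt k\rceil$. After the first visit to $k$, divide the excursions from $k$ into consecutive groups with indices $b=-r,\ldots,k-1$. Group $b$ has $\lceil tW(k-b)\rceil$ excursions, and it \emph{fails} when it enters $(-\infty,b]$. It avoids failure with probability at most
\[
 (1-q(k-b))^{t/q(k-b)}\le e^{-t}.
\]
Stop the walk at the first moment of failure. If no group fails, stop at the end of the last group and give this outcome the index $b=k$.

Stopping with index $b$ has probability at most $e^{-t(b+r)}$ and occurs at a position at most $b$. By \eqref{m21}, the mean number of vertices at which this rule stops is at most $(k+r+1)e^{-tr}$. This is summable in $k$, so almost surely there is no such vertex for all large $k$. A ray that completed all the groups would contain one. Consequently, for all large $k$,
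\[
 \sup_\xi N_\xi^k\le\sum_{h=1}^{k+r}\lceil tW(h)\rceil
 =(1+o(1))\frac{tk^2}{2\theta}.\qedhere
\]
\end{proof}

\section{Scope and open questions}

Under \eqref{H}--\eqref{Psi} we have shown that, on survival,
\[
 (2\log2-1)\frac t{\sigma^2}\le L\le\frac t{\sigma^2}.
\]
The ratio two between the base level and the barrier was chosen for convenience, and we do not claim that the lower coefficient is sharp. The value of $L$, asked for in \cite{AHS}, and the existence of a ray attaining it are not settled here. The results of \cite{SB} on discounted marked sums concern a separate problem and are not treated.

\appendix
\section{The earlier profile constants}\label{app}

Besides its ray, Theorem 2.5 of \cite{SB} records the analytic identity
\begin{equation}\label{quot}
 \sup_{B>0}\ \sup_{0\ne f\in H_0^1(0,B)}
 \frac{\int_0^Bf(x)^2(1+x)^{-3}\,dx}{\int_0^Bf'(x)^2\,dx}=\frac4{j_{1,1}^2}.
\end{equation}
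The coefficients $\mathcal C(B)$ of their Theorem 2.4, where $\sigma^2=1$, are the values of this quotient at $f(x)=\sin(\pi x/B)$. They are therefore all below the coefficient $1/3$ of Corollary~\ref{cor}. Our construction does not use \eqref{quot}. For completeness we recall its classical ground-state proof, which is also the one in \cite{SB}.

Let $\lambda=j_{1,1}^2/4$ and $\phi(x)=\sqrt{1+x}\,J_1(j_{1,1}/\sqrt{1+x})$. Then $\phi(0)=0$ and $\phi>0$ on $(0,\infty)$. Bessel's equation gives $\phi''=-\lambda(1+x)^{-3}\phi$. The power series of $J_1$ shows that $\phi$ is bounded and that $\phi'(x)=O(x^{-2})$. For $f\in C_c^\infty(0,B)$, integration by parts gives
\[
 0\le\int\Bigl(f'-\frac{\phi'}{\phi}f\Bigr)^2
 =\int f'^2-\lambda\int\frac{f^2}{(1+x)^3}.
\]
By density, the supremum is at most $1/\lambda$. Conversely, integration by parts also gives $\int_0^\infty\phi'^2=\lambda\int_0^\infty\phi^2(1+x)^{-3}$. Take $f=\phi$ on $[0,R]$, and let $f$ decrease linearly to zero on $[R,2R]$. The linear part has energy $\phi(R)^2/R\to0$, so the quotient tends to $1/\lambda$ as $R\to\infty$.

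\end{document}
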